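\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\md}{\,\mathrm d}
\newcommand{\s}{\mathfrak s}
\newcommand{\lvp}{\overline\varepsilon}
\newcommand{\tin}{t_{\mathrm{in}}}

\begin{document}

\title{A Short Proof of the Inviscid Limit for Burgers\\ through Shock Formation and Development}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional Burgers equation with viscosity $\nu$ and smooth data whose inviscid evolution forms a nondegenerate shock at $t=0$. Wang, Yang and Zhang \cite{WYZ}, building on Chaturvedi and Graham \cite{CG}, proved by matched asymptotics that, up to a fixed positive time, the viscous and inviscid solutions differ pointwise by $\mathcal O(\nu^{1/4})$ plus a shock-layer term of height $\sqrt t$ and width $\nu/\sqrt t$. We give an elementary proof of the whole theorem, valid for every $\nu>0$. The Cole--Hopf formula expresses the viscous solution as an average of the data against a probability measure. One integration by parts bounds the fourth power of the error by a multiple of $\nu+t^2p$, where $p$ is the probability of an exceptional set. This set is empty for $t\le0$. For $t>0$, a comparison with two Gaussian integrals bounds $p$ and produces the layer term.
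\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the small-viscosity behavior of the bounded solution of
\begin{equation}\label{eq:burgers}
\left\{\begin{aligned}
&\pa_tu^{(\nu)}+u^{(\nu)}\pa_xu^{(\nu)}=\nu\pa_x^2u^{(\nu)},\\
&u^{(\nu)}(\tin,x)=u_0(x),
\end{aligned}\right.
\end{equation}
with smooth data given at a time $\tin<0$. We write $u^{(0)}$ for the entropy solution of the same problem with $\nu=0$, and we choose coordinates so that its first shock is born at the origin. Our purpose is to give a short proof of a pointwise bound for $u^{(\nu)}-u^{(0)}$ that holds before the shock is born, at its birth, and for a fixed time afterwards.

\subsection{Background}

Hopf \cite{Hopf} and Cole \cite{Cole} solved \eqref{eq:burgers} explicitly, and Hopf identified the limit $\nu\to0$ through the minimizers of a phase function. Laplace's method then describes an established shock: the phase has two equal minima, located by the equal-area rule, and their competition creates the viscous layer. We refer to Whitham \cite[Chapters~2 and~4]{Whitham} for this picture. For general convex fluxes and piecewise smooth solutions, Tang and Teng \cite{TangTeng} proved the $L^1$ rate $\nu|\log\nu|$, and Tadmor and Tang \cite{TadmorTang} proved pointwise bounds away from the shocks. W.-C.~Wang \cite{Wang} used the Cole--Hopf formula to show that the logarithm does occur at the formation time.

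Near the formation point the minima merge and degenerate, so the usual Laplace expansion is not uniform. Il'in \cite{Ilin,IlinBook} treated this regime by matched asymptotics. For convex fluxes, he constructed and justified an expansion that is uniform to every order on a strip containing the birth of a single shock. Its leading inner term is the logarithmic derivative of a Pearcey-type integral; see the accounts in \cite{DE,Zakharov}. Bressan, Caravenna and Shen \cite{BCS} recently proved convergence of rescaled viscous solutions near formation points and other generic singularities.

The closest works are \cite{CG} and \cite{WYZ}. Chaturvedi and Graham \cite{CG} matched two expansions and obtained the sharp uniform rate $\nu^{1/4}$ for $t\le0$. They remarked that a detailed Cole--Hopf analysis should give similar results, but chose a method that extends to other fluxes. Wang, Yang and Zhang \cite{WYZ} reached a fixed positive time and proved Theorem~\ref{thm} below for small $\nu$. Their argument joins three expansions through two intermediate grids and closes with weighted energy estimates.

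We return to Hopf's formula, but we estimate a moment of the underlying measure and make no expansion in $\nu$. The integration by parts that we use is the equipartition identity of statistical mechanics \cite{Tolman}. It is a standard way to bound the moments of a log-concave measure about its mode; compare \cite{DM}. Our observation is that it remains effective after the phase loses convexity, and that the defect is exactly of the size of the shock-layer term.

\subsection{Main results}

Our hypotheses are those of \cite{CG,WYZ}.

\begin{ass}\label{ass}
The function $u_0$ and the time $\tin$ have the following properties.
\begin{enumerate}
\item[(H1)] $u_0$ is smooth on $\R$.
\item[(H2)] $u_0$ is equal to a constant outside a bounded interval.
\item[(H3)] $u_0'$ has a negative minimum, attained at exactly one point $x_0$.
\item[(H4)] $u_0'''(x_0)>0$.
\item[(H5)] The coordinates are normalized by $x_0=0$, $u_0(0)=0$ and $\tin=1/u_0'(0)$.
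\end{enumerate}
\end{ass}

For small $t>0$, the function $u^{(0)}(t,\cdot)$ then has exactly one discontinuity, at a point $\s(t)$ which tends to $\s(0):=0$ as $t\downarrow0$. We prove this in Corollary~\ref{cor:shock}. On the shock itself, $u^{(0)}$ may be given any value between its two traces. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $u_0$, and $A\sim B$ if $A\lesssim B\lesssim A$.

\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, there are $\lvp>0$ and $\delta>0$, depending only on $u_0$, such that the following bounds hold for all $\nu>0$ and $x\in\R$.
\begin{enumerate}
\item[(i)] If $\tin\le t\le0$, then
\[
|u^{(\nu)}(t,x)-u^{(0)}(t,x)|\lesssim\nu^{\frac14}.
\]
\item[(ii)] If $0\le t\le\lvp$, then
\[
|u^{(\nu)}(t,x)-u^{(0)}(t,x)|\lesssim\nu^{\frac14}+\sqrt t\,e^{-\delta\frac{|x-\s(t)|\sqrt t}{\nu}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.2]{WYZ}, whose first part comes from \cite{CG}. The contribution here is the proof. It uses no result of either paper, and quotes only the classical solution formulas \eqref{eq:hopf}.
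\end{remark}

\begin{remark}
Our argument is specific to the quadratic flux. It does not produce the higher-order approximations constructed in \cite{Ilin,CG,WYZ}.
\end{remark}

\section{Proof Overview}

Here we record the solution formulas and explain how they will be used.

\subsection{The solution formulas}

For $t>\tin$ and $x\in\R$, put $\tau=t-\tin$ and define a phase and a probability measure on $\R$ by
\[
G(y)=G_{t,x}(y)=\int_0^yu_0(v)\md v+\frac{(x-y)^2}{2\tau},
\qquad
\mathrm d\mu(y)=\frac{e^{-G(y)/2\nu}\md y}{\int_\R e^{-G(v)/2\nu}\md v}.
\]
Since $u_0$ is bounded, $G$ grows quadratically, and integration by parts against $\mu$ leaves no boundary terms. Let $z_-$ and $z_+$ be the smallest and the largest global minimizer of $G$. For bounded data, the Cole--Hopf and Lax--Oleinik formulas \cite{Hopf,Cole,Lax} (see also \cite[Section~11.4]{Dafermos}) state that
\begin{equation}\label{eq:hopf}
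u^{(\nu)}(t,x)=\int\frac{x-y}{\tau}\md\mu(y),
\qquad
u^{(0)}(t,x\pm)=\frac{x-z_\pm}{\tau}.
\end{equation}
Now $(x-y)/\tau=u_0(y)-G'(y)$, while $\int G'\md\mu=0$ and $G'(z_\pm)=0$. Hence
\begin{equation}\label{eq:average}
u^{(\nu)}(t,x)=\int u_0\md\mu,
\qquad
u^{(0)}(t,x\pm)=u_0(z_\pm).
\end{equation}
It therefore suffices to bound $u^{(\nu)}(t,x)-u_0(z)$ for each global minimizer $z$ of $G$.

\subsection{Convexity of the phase}

Let $a=-u_0'(0)=-1/\tin>0$. Then
\begin{equation}\label{eq:hessian}
G''=q-\lambda,\qquad\text{where}\quad q=u_0'+a,\quad \lambda=a-\frac1\tau=\frac{at}{\tau}.
\end{equation}
By Assumption~\ref{ass}, $q$ is positive except for a double zero at the origin, and $q=a$ outside a bounded interval. Thus, with $\kappa=\frac12u_0'''(0)>0$,
\begin{equation}\label{eq:q}
q(y)=\kappa y^2g(y),\quad g\in C^\infty(\R),\quad g(0)=1,
\qquad
\min\{y^2,1\}\lesssim q(y)\lesssim y^2.
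\end{equation}

For $t\le0$ we have $\lambda\le0$. The phase is then convex and is nowhere flatter than a quartic, which accounts for the rate $\nu^{1/4}$. For small $t>0$, convexity fails on an interval of length $\sim\sqrt t$. Proposition~\ref{prop:moment} covers both cases by the single inequality
\[
|u^{(\nu)}(t,x)-u_0(z)|^4\lesssim\nu+t^2\mu(B),
\]
where $B$ is the set of $y$ such that the mean of $q$ between $z$ and $y$ is less than $2\lambda$.

It remains to bound $\mu(B)$ for $t>0$. At $x=\s(t)$ the phase has two wells of equal depth and comparable width (Proposition~\ref{prop:well}). Changing $x$ adds a linear function to the phase. This favors the well containing $z$ over the set $B$ by an exponential factor (Lemma~\ref{lem:tail}).

\section{Inviscid Structure}

In this section we locate the shock by the equal-area rule and describe the phase there. We take $0<t\le\lvp\le1$ and set $r=\sqrt{\lambda/\kappa}$, so that
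\[
\tau\sim1,\qquad\lambda\sim t,\qquad r\sim\sqrt t.
\]
As in \cite[Section~3.1]{WYZ}, we rescale the labels by a factor of order $\sqrt t$ before applying the implicit function theorem.

\begin{prop}[The double well]\label{prop:well}
If $\lvp$ is small enough, then for $0<t\le\lvp$,
\begin{equation}\label{eq:convex}
q(y)\ge2\lambda\qquad\text{for }|y|\ge\tfrac32r.
\end{equation}
Moreover, there are smooth functions $\s(t)$ and $y_\pm(t)$ on $(0,\lvp]$, with $\s(0+)=0$ and $\frac53r\le\pm y_\pm\le2r$, such that $W:=G_{t,\s(t)}-G_{t,\s(t)}(y_+)$ vanishes at $y_\pm$ and satisfies
\begin{align}
W(y)&\gtrsim t\min\{(y-y_-)^2,(y-y_+)^2\}&&\text{for }y\in\R,\label{eq:lower}\\
W(y)&\lesssim t\,(y-y_\pm)^2&&\text{for }|y-y_\pm|\le\sqrt t.\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
Fix a neighborhood of $0$ on which $g\ge\frac89$. Inside it, $|y|\ge\frac32r$ gives $q(y)\ge\frac89\cdot\frac94\kappa r^2=2\lambda$. Outside it, $q$ has a positive lower bound, which exceeds $2\lambda$ for small $\lvp$. This proves \eqref{eq:convex}.

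By \eqref{eq:hessian} and \eqref{eq:q}, we have $G''(rw)=\lambda P(r,w)$, where $P(r,w)=w^2g(rw)-1$ is smooth on $\R^2$. Consider the equations
\begin{equation}\label{eq:area}
\int_{w_-}^{w_+}P(r,v)\md v=0,\qquad\int_{w_-}^{w_+}vP(r,v)\md v=0.
\end{equation}
At $r=0$ they are solved by $w_\pm=\pm\sqrt3$, where the Jacobian determinant in $(w_-,w_+)$ is
\[
-P(0,w_-)P(0,w_+)(w_+-w_-)=-8\sqrt3\ne0.
\]
The implicit function theorem gives smooth solutions $w_\pm(r)$ with $w_\pm(0)=\pm\sqrt3$, and $\frac53\le\pm w_\pm(r)\le2$ for small $r$. Define
\[
y_\pm=rw_\pm(r),\qquad\s(t)=y_++\tau u_0(y_+).
\]
Then $\s(0+)=0$ and $W(y_+)=W'(y_+)=0$, so Taylor's formula reads
\begin{equation}\label{eq:taylor}
W(rw)=\lambda r^2\int_{w_+}^w(w-v)P(r,v)\md v.
\end{equation}
By \eqref{eq:area}, it follows that $W(y_-)=W'(y_-)=0$ as well.

On the half-line $\pm y\ge\frac32r$, which contains $y_\pm$, we have $W''\ge\lambda$ by \eqref{eq:convex}. Hence $W(y)\ge\frac\lambda2(y-y_\pm)^2$ there. For $|w|\le\frac32$, the integral in \eqref{eq:taylor} converges uniformly as $r\to0$ to $\frac1{12}(w^2-3)^2\ge\frac3{64}$. For small $\lvp$ and $|y|\le\frac32r$, we therefore have $W(y)\ge\lambda r^2/32\gtrsim t(y-y_+)^2$. This proves \eqref{eq:lower}.

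Finally, $W''(y)\le q(y)\lesssim y^2\lesssim t$ for $|y-y_\pm|\le\sqrt t$, and two integrations give \eqref{eq:upper}.
\end{proof}

The phase at any other position is a linear perturbation of $W$:
\begin{equation}\label{eq:tilt}
G_{t,x}(y)=W(y)-\frac{x-\s(t)}{\tau}\,y+(\text{a term independent of }y).
\end{equation}
This identifies $\s$ as the shock curve.

\begin{corollary}[The shock curve]\label{cor:shock}
Let $0<t\le\lvp$. Every global minimizer $z$ of $G_{t,x}$ satisfies
\begin{equation}\label{eq:sides}
x\ge\s(t)\ \text{ and }\ z\ge y_+,\qquad\text{or}\qquad x\le\s(t)\ \text{ and }\ z\le y_-.
\end{equation}
The entropy solution is smooth off the curve $x=\s(t)$ and jumps down by $(y_+-y_-)/\tau\sim\sqrt t$ across it.
\end{corollary}

\begin{proof}
At $x=\s(t)$ the minimizers are exactly $y_\pm$, by \eqref{eq:lower}, and \eqref{eq:hopf} gives the jump. Let $x>\s(t)$. Since $W\ge0=W(y_+)$, formula \eqref{eq:tilt} shows that $G(y)>G(y_+)$ for all $y<y_+$. Hence $z\ge y_+$. As $G''\ge\lambda$ on $(\frac32r,\infty)$, the point $z$ is the only critical point in that interval, and it depends smoothly on $(t,x)$. So does $u^{(0)}=u_0(z)$. The case $x<\s(t)$ is symmetric.
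\end{proof}

\section{Estimate of \texorpdfstring{$u^{(\nu)}-u^{(0)}$}{the Error}}

In this section we prove the moment inequality (Section~4.1), bound its exceptional term (Section~4.2), and deduce Theorem~\ref{thm}. Fix $\nu>0$, $t\in(\tin,\lvp]$, $x\in\R$ and a global minimizer $z$ of $G=G_{t,x}$. Define
\[
k(y)=\int_0^1q\bigl(z+\theta(y-z)\bigr)\md\theta,
\qquad
B=\{y\in\R:k(y)<2\lambda\}.
\]
At least half of any interval of length $d$ lies at distance $\ge d/4$ from the origin. So \eqref{eq:q} provides $c_0>0$, depending only on $u_0$, such that
\begin{equation}\label{eq:k}
k(y)\ge c_0\min\{(y-z)^2,1\}.
\end{equation}
We decrease $\lvp$ one last time so that $2\lambda\le c_0$ for $t\le\lvp$.

\subsection{The estimate through shock formation}

\begin{prop}[Moment inequality]\label{prop:moment}
We have
\begin{equation}\label{eq:moment}
|u^{(\nu)}(t,x)-u_0(z)|^4\lesssim\int(y-z)^2k\md\mu\lesssim\nu+t^2\mu(B).
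\end{equation}
If $t\le0$, then $B$ is empty.
\end{prop}

\begin{proof}
Since $u_0$ is bounded and Lipschitz, \eqref{eq:k} gives
\[
|u_0(y)-u_0(z)|^4\lesssim\min\{(y-z)^4,1\}\lesssim(y-z)^2k(y).
\]
The first inequality follows from \eqref{eq:average} and Jensen's inequality.

Since $G'(z)=0$ and $G''=q-\lambda$, we have $G'(y)=(y-z)(k(y)-\lambda)$. An integration by parts gives
\begin{equation}\label{eq:equipartition}
\int(y-z)^2(k-\lambda)\md\mu=\int(y-z)G'(y)\md\mu=2\nu.
\end{equation}
Writing $k=2(k-\lambda)+(2\lambda-k)$ and noting that $2\lambda-k\le0$ off $B$, we find
\[
\int(y-z)^2k\md\mu\le4\nu+\int_B(y-z)^2(2\lambda-k)\md\mu.
\]
If $t\le0$, then $\lambda\le0\le k$ and $B$ is empty. If $t>0$ and $y\in B$, then $k(y)<2\lambda\le c_0$, so \eqref{eq:k} forces $(y-z)^2<2\lambda/c_0$. The last integrand is then at most $4\lambda^2/c_0\lesssim t^2$.
\end{proof}

\subsection{The estimate in shock development}

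\begin{lemma}[The exceptional set]\label{lem:tail}
There is $\delta>0$, depending only on $u_0$, such that for $\sqrt\nu\le t\le\lvp$,
\[
\mu(B)\lesssim e^{-4\delta\frac{|x-\s(t)|\sqrt t}{\nu}}.
\]
\end{lemma}

\begin{proof}
The two cases in \eqref{eq:sides} are mirror images, so suppose that $x\ge\s(t)$ and $z\ge y_+$. If $y\ge\frac32r$, then $q\ge2\lambda$ between $y$ and $z$ by \eqref{eq:convex}. Hence $B\subset(-\infty,\frac32r)$.

Put $\xi=(x-\s(t))/(2\nu\tau)\ge0$ and $\sigma=\sqrt{\nu/t}\le\sqrt t$. By \eqref{eq:tilt}, the density of $\mu$ is proportional to $e^{\xi y}e^{-W(y)/2\nu}$. Since $y_+\ge\frac53r$,
\[
\mu(B)\le\frac{\mu\bigl((-\infty,\frac32r)\bigr)}{\mu\bigl([y_+,y_++\sigma]\bigr)}
\le\frac{e^{\frac32\xi r}\int_\R e^{-W/2\nu}\md y}{e^{\frac53\xi r}\int_{y_+}^{y_++\sigma}e^{-W/2\nu}\md y}.
\]
By \eqref{eq:lower}, $e^{-W/2\nu}\le\sum_\pm e^{-c(y-y_\pm)^2/\sigma^2}$ for some $c=c(u_0)>0$, so the integral in the numerator is $\lesssim\sigma$. By \eqref{eq:upper}, $W\lesssim t\sigma^2=\nu$ on $[y_+,y_++\sigma]$, so the integral in the denominator is $\gtrsim\sigma$. Thus $\mu(B)\lesssim e^{-\xi r/6}$. This is the claim, because $r/\tau\sim\sqrt t$.
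\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The two solutions agree at $t=\tin$. For $t>\tin$, by \eqref{eq:average}, it is enough to estimate $u^{(\nu)}(t,x)-u_0(z)$.

If $t\le0$, then $B$ is empty and \eqref{eq:moment} gives (i). Now let $0\le t\le\lvp$. If $t\le\sqrt\nu$, then $t^2\mu(B)\le\nu$; otherwise Lemma~\ref{lem:tail} applies. In both cases \eqref{eq:moment} yields
\[
|u^{(\nu)}(t,x)-u_0(z)|^4\lesssim\nu+t^2e^{-4\delta\frac{|x-\s(t)|\sqrt t}{\nu}}.
\]
Taking fourth roots gives (ii).
\end{proof}

\begin{remark}
For $|t|\ge\sqrt\nu$, the same computation improves the term $\nu^{1/4}$ in Theorem~\ref{thm} to $\sqrt{\nu/|t|}$. Indeed, $|u^{(\nu)}-u_0(z)|^2\lesssim\int(y-z)^2\md\mu$. For $t<0$, \eqref{eq:equipartition} bounds this integral by $2\nu/|\lambda|\lesssim\nu/|t|$. For $t>0$ we have $k\gtrsim t$ everywhere: use \eqref{eq:k} if $|y-z|\ge r$, and use \eqref{eq:q} with $|z|\ge\frac53r$ otherwise. By \eqref{eq:moment}, the integral is then $\lesssim\nu/t+t\mu(B)$, and Lemma~\ref{lem:tail} applies.
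\end{remark}

\end{document}
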